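\documentclass[11pt]{article}
\usepackage[a4paper,vmargin={3.2cm,3.2cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf\textsc{Uniqueness and return from dust in\\ self-similar growth-fragmentation processes}}
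\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a self-similar growth-fragmentation with index $\alpha<0$, lines of descent reach size $0$ in finite time, and the usual construction discards this dust. We ask whether there are other locally finite branching processes, with the same rates of growth and division, in which cells come back continuously from $0$. When the cumulant has two zeros $\omega_-<\omega_+$, we prove that there are if and only if $\omega_+<\min(2\omega_-,\,\omega_-+|\alpha|)$. If this inequality fails, recycling dust into smaller and smaller cells either has no effect in the limit or causes local explosion. If it holds, we construct one branching Markov process for each critical or subcritical branching mechanism. Together with the usual process, these are exactly the limits of the Poissonian recycling schemes which are fast and create no mass. They include a one-parameter family of new self-similar processes. The proofs rest on counting the length and the branch points of a reduced tree, and on a renormalization of the boundary condition.
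\end{abstract}

\medskip
\noindent\emph{\textbf{Keywords:} Growth-fragmentation, self-similarity, boundary classification, recurrent extension, local explosion}

\medskip
\noindent\emph{\textbf{AMS subject classifications:}} 60J80, 60G18, 60J50, 60G51

\section{Introduction}

A growth-fragmentation describes a population of cells which do not interact. The size of each cell changes over time, and now and then a cell divides into two cells that share its size. In the self-similar case, introduced by Bertoin \cite{Ber}, a cell of size $x$ behaves like a cell of size $1$ whose clock runs at speed $x^{\alpha}$. The dynamics come from a L\'evy process with no positive jumps, and are largely summarized by a convex function $\kappa$, the cumulant.

The existence problem for this model is well understood. If $\kappa$ takes a non-positive value, then at any time only finitely many cells exceed a given size \cite{Ber}. If $\kappa$ is positive and $\alpha\neq0$, then Bertoin and Stephenson \cite{BS} proved, under a mild technical condition, that infinitely many cells accumulate in every interval of sizes on the event of survival. For $\alpha<0$ their proof combines two features of the model. Some lines of descent reach size $0$ in finite time, and cells born arbitrarily close to $0$ can grow back to a macroscopic size in bounded time.

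Both features are still present when $\kappa$ has two zeros $\omega_-<\omega_+$, and they raise the problem of \emph{uniqueness}. The construction of \cite{Ber} is a minimal one: whatever reaches size $0$, which we call dust, is lost. The same is true of the self-similar Markov trees built and studied in \cite{BCR,BRR,CHQ}, where sizes stay positive along the skeleton. The rates of growth and division do not impose this choice, since dust might turn back into cells that grow continuously out of $0$. The purpose of this work is to decide when that can happen without local explosion. The answer is that it can if and only if
\[
\kappa(2\omega_-)>0\qquad\text{and}\qquad\kappa(\omega_-+|\alpha|)>0 .
\]
The model therefore has three phases. It explodes when $\kappa$ has no zero, it exists but needs a boundary condition when the two zeros are close, and it is well posed when they are far apart. In the middle phase we show that the branching mechanisms of continuous-state branching processes serve as boundary conditions, and we identify those which give self-similar processes.

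For a single particle, such questions go back to Feller \cite{Fel}. Lamperti \cite{Lam} asked which self-similar Markov processes can be continued after hitting $0$, and this was settled by Vuolle-Apiala \cite{VA}, Rivero \cite{Riv1,Riv2} and Fitzsimmons \cite{Fit}. The condition $\kappa(\omega_-+|\alpha|)>0$ is the one they find for leaving $0$ continuously, applied to a tagged cell. The closest work on growth-fragmentations is that of Bertoin and Watson \cite{BW}. They used self-similar Markov processes entering from the boundary to show that the \emph{linear} equation for the mean number of cells has several solutions. The condition $\kappa(2\omega_-)>0$ is caused by branching and cannot be seen on that equation. A restriction of a similar nature appears in the superprocess with a point source of Fleischmann and Mueller \cite{FM}. Our construction is modelled on the approximation of point interactions by critically tuned short-range potentials \cite{AGHH}, and on the convergence of Galton--Watson processes to continuous-state branching processes \cite{Gri}. The gluing of metric spaces along stable trees in \cite{SSS} suggested the values of the two thresholds.

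Here is the reason for these thresholds. If cells do come back from $0$, then about $\delta^{-\omega_+}$ of them climb through each small size $\delta$. Each of those has a probability of order at least $\delta^{\omega_-}$ of leaving a macroscopic descendant, because its own dust is recycled. The tree formed by the ancestors of the macroscopic cells then has length $\delta^{\omega_-+|\alpha|-\omega_+}$ and has $\delta^{2\omega_--\omega_+}$ branch points at sizes of order $\delta$. This tree is finite, so both exponents must be positive.

Section 2 recalls the model, defines its extensions, and ends with the statements of our results. Section 3 develops three tools: moment estimates for cells that climb to a given size, a lower bound on the number of cells that descend to a given size, and an operation which moves a boundary condition from one size to a larger one. Uniqueness is proved in Section 4, and the new processes are constructed in Section 5.

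\section{Preliminaries, notation, and main results}

\subsection{Cells, dust and the tagged ray}

Let $\xi$ be a spectrally negative L\'evy process, possibly killed, with L\'evy measure $\Lambda$ and Laplace exponent $\Psi$, so that $\E[\e^{q\xi(t)}]=\e^{t\Psi(q)}$. Fix $\alpha<0$ and put $a=-\alpha$. A cell born with size $x$ has size $x\e^{\xi(s)}$ at age $x^a\int_0^s\e^{a\xi(r)}\dd r$. Each jump of its size, except one due to killing, gives birth to a daughter whose size is the absolute value of the jump. Given their sizes at birth, the daughters evolve independently and in the same way.

We label cells by the Ulam tree, and write $|u|$, $\beta_u$ and $x_u$ for the generation, the birth time and the birth size of the cell $u$. The law of this \emph{cell system} started from size $x$ is $\pr_x$. The growth-fragmentation $\X(t)$ is the multiset of the sizes of the cells alive at time $t$. Multiplying sizes by $c$ and times by $c^a$ turns $\pr_x$ into $\pr_{cx}$. The cumulant is
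\[
\kappa(q)=\Psi(q)+\int_{(-\infty,0)}(1-\e^y)^q\,\Lambda(\dd y),
\]
and we assume throughout that
\begin{equation}\tag{$\mathbf{C}$}\label{C}
\kappa\text{ has two zeros }0<\omega_-<\omega_+,\text{ and is finite in a neighbourhood of }\omega_- .
\end{equation}
This implies that $\Lambda\neq0$ and that cells can grow. If they cannot grow, then nothing can come back continuously from $0$ and our question is void. We write
\[
\omega=\omega_-,\qquad \theta=\omega_+-\omega_- .
\]

A \emph{ray} is an infinite sequence of cells, starting with the ancestor, each of which is a daughter of the previous one. We shall use the following facts, for which we refer to \cite[Sections 2 and 4]{BBCK} and \cite{Ber,BCR}.

\begin{itemize}
\item[(F1)] Almost surely, all cells have finite lifetimes, and for every $b>0$ only finitely many cells ever exceed size $b$. Along each ray $\ell$ the birth times increase to a finite limit $\zeta(\ell)$. For $q$ near $\omega$ we have $\E_1[\sum_{|u|=1}x_u^q]=1-\kappa(q)/\Psi(q)$.
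\item[(F2)] The martingale $\sum_{|u|=n}x_u^{\omega}$ converges a.s. and in $L^p$ for some $p>1$. Its limit $W$ has mean $x^\omega$ under $\pr_x$. There is a non-atomic measure $\mu$ on rays which gives to the rays through $u$ the corresponding limit for the descendants of $u$.
\item[(F3)] Let $\widehat\pr_x=x^{-\omega}\pr_x(\dd\cdot)\mu(\dd\ell)$, which is the law of a cell system with a tagged ray. Under $\widehat\pr_x$ the size along this ray is $\e^{\eta(s)}$ at time $\int_0^s\e^{a\eta(r)}\dd r$. Here $\eta$ is a spectrally negative L\'evy process started from $\ln x$, with Laplace exponent $\Phi=\kappa(\omega+\cdot)$; it is not killed and drifts to $-\infty$. Each jump of $\eta$ is a division. Given $\eta$, the parts that the ray does not follow generate independent cell systems started from their sizes. The L\'evy measure $\Pi$ of $\eta$ satisfies
\[
c_\Pi:=\int(1-\e^y)^\omega\,\Pi(\dd y)=2\int\e^{\omega y}(1-\e^y)^\omega\,\Lambda(\dd y)<\infty .
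\]
\end{itemize}
We think of $x^\omega$ as the mass of a cell of size $x$, and of $\mu$ as the dust, the ray $\ell$ turning into dust at time $\zeta(\ell)$. Under $\widehat\pr_x$ this time has the law of $x^aI$, where $I=\int_0^\infty\e^{a\eta(s)}\dd s$ for $\eta$ started from $0$. Since $\eta$ is not a pure drift, the law of $I$ is absolutely continuous \cite{BLM}.

A \emph{point} is a cell together with a time in its life. It generates a new cell system, made of the rest of this life, the daughters born later, and their descendants. A \emph{stopping line} is the set of points at which lines of descent first satisfy some condition on their past. The \emph{branching property} says that the points of a stopping line generate independent cell systems started from their sizes, conditionally on everything that does not descend from them. It follows from the strong Markov property of each cell and the branching property over generations \cite{Jag,BCR}. It also holds for a single point given by a stopping time in the life of a cell.

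\subsection{Returns from the boundary}

We first describe general ways of recycling dust into small cells.

\begin{defi}\label{def:rule}
A \emph{rule of range $\veps$} is a measurable family $(\Q_x)_{x>0}$, where $\Q_x$ is the joint law of a cell system with law $\pr_x$ and of a countable family of \emph{returns}. A return consists of a ray $\ell$, a time $t\geq\zeta(\ell)$ and a size in $(0,\veps]$. We require the following. Given the life of the ancestor, the systems generated by its daughters, each with the returns attached to its rays and with time counted from its birth, are independent, and that of the daughter $u$ has law $\Q_{x_u}$.
\end{defi}

Given a rule, we let each return $(\ell,t,y)$ start at time $t$ an independent cell system with returns, of law $\Q_y$, and we iterate. We call these cell systems \emph{blocks}, and their union the \emph{recycled system}. Its law is still denoted by $\Q_x$, and $\X^{\Q}(t)$ is the multiset of the sizes of its cells at time $t$. Lines of descent are continued through returns. By the requirement in Definition \ref{def:rule}, recycled systems have the branching property.

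\begin{defi}\label{def:ext}
Let $\Y$ be a process with values in the multisets of $(0,\infty)$, with one law for each initial size $x$. We call $\Y$ an \emph{extension} of $\X$ if for every $\veps>0$ there is a rule $\Q$ of range $\veps$ such that, for every $x$, the restrictions of $\Y$ and $\X^\Q$ to $(\veps,\infty)$ have the same finite-dimensional distributions. It is \emph{non-explosive} if, for all $x$ and $t$, a.s. $\Y(t)$ has finitely many elements in each compact subset of $(0,\infty)$.
\end{defi}

\begin{rem}
To understand this definition, think of a population with the branching property whose lines of descent may visit $0$ but never jump upwards. Recording the first time at which each line reaches size $\veps$ after a visit to $0$ gives a rule of range $\veps$, and the corresponding recycled system only misses cells smaller than $\veps$. Definition \ref{def:ext} retains just this consequence. It asks neither for self-similarity nor for the Markov property. Letting $\veps$ be arbitrary forbids jumps out of $0$, which would make non-uniqueness trivial.
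\end{rem}

The simplest rules are Poissonian. Let $\mathcal C$ be the space of non-empty finite multisets $\bt$ of $[0,\infty)$, which we call \emph{clusters}, and write $|\bt|$ for the cardinality of $\bt$. A finite measure $\n$ on $\mathcal C$ and a number $\veps>0$ define a \emph{Poisson rule at level $\veps$} as follows. Given the cell system, take a Poisson measure with intensity $\mu(\dd\ell)\n(\dd\bt)$. For each atom $(\ell,\bt)$ and each $t\in\bt$, create the return $(\ell,\zeta(\ell)+t,\veps)$. We usually keep the level implicit and denote the rule by $\n$. It is \emph{dissipative} if it creates no mass on average, that is
\[
m(\n):=\int|\bt|\,\n(\dd\bt)\leq\veps^{-\omega}.
\]
For $f:[0,\infty)\to[0,1]$ we put
\[
L_\n f(s)=\int\Big(1-\prod_{t\in\bt}\big(1-f(s+t)\big)\Big)\n(\dd\bt),
\]
and we write $L_\n(u)$ for the value of this function when $f$ is the constant $u$. The \emph{mechanism} and the \emph{delay} of the rule are
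\[
\psi_\n(\lambda)=\veps^{-\theta}\big(\lambda-L_\n(\veps^\omega\lambda)\big)\quad(0\leq\lambda\leq\veps^{-\omega}),\qquad
\Delta(\n)=\veps^{\omega-\theta}\int\sum_{t\in\bt}t\ \n(\dd\bt).
\]

\subsection{Main results}

The relevant condition is
\begin{equation}\tag{$\mathbf{R}$}\label{R}
\omega_+<\min\big(2\omega_-,\ \omega_-+|\alpha|\big).
\end{equation}
It can also be written $\theta<\min(\omega,a)$, or $\min\big(\kappa(2\omega),\kappa(\omega+a)\big)>0$.

\begin{theo}\label{th:main}
Assume \eqref{C}. The growth-fragmentation $\X$ has a non-explosive extension other than itself if and only if \eqref{R} holds.
\end{theo}

Each half of this statement has a stronger form. When \eqref{R} fails, no tuning of the boundary can affect the limit unless it causes local explosion.

\begin{theo}\label{th:unique}
Assume \eqref{C} and that \eqref{R} fails. Let $\Q^n$ be rules with ranges $\veps_n\to0$, and let $x>0$. Suppose that for every $t\geq0$ and every compact set $B\subset(0,\infty)$,
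\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\Q^n_x\big[\,\X^{\Q^n}(t)\text{ has more than $K$ elements in }B\,\big]=0 .
\end{equation}
Then for all $b,t>0$, the $\Q^n_x$-probability that some cell outside the first block reaches size $b$ by time $t$ tends to $0$.
\end{theo}

To describe what happens under \eqref{R}, call \emph{branching mechanism} a function
\[
\psi(\lambda)=\gamma\lambda+\sigma^2\lambda^2+\int_{(0,\infty)}(\e^{-\lambda r}-1+\lambda r)\,\pi(\dd r),\qquad \gamma,\sigma^2\geq0,\quad\int(r\wedge r^2)\,\pi(\dd r)<\infty .
\]
Equivalently, $\psi(0)=0$ and $\psi'$ is a Bernstein function. Multisets are viewed as point measures on $(0,\infty)$, with the vague topology.

\begin{theo}\label{th:class}
Assume \eqref{C} and \eqref{R}. To every branching mechanism $\psi$ corresponds a non-explosive extension $\X^\psi$ of $\X$, in such a way that the following holds.

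\noindent{\rm(i)} $\X^\psi$ is a branching Markov process: given its past up to time $t$, it evolves as the union of independent copies of itself started from the elements of $\X^\psi(t)$. For the initial size $x$ we have $\E[\sum_{y\in\X^\psi(t)}y^{\omega}]\leq x^\omega$, with equality for all $t$ if $\psi'(0)=0$.

\noindent{\rm(ii)} The extensions $\X^\psi$ are distinct from each other and from $\X$. Moreover $\X^\psi$ is self-similar with index $\alpha$ if and only if $\psi(\lambda)=c\lambda^{\omega_+/\omega_-}$ for some $c\geq0$.

\noindent{\rm(iii)} Let $\n_n$ be dissipative Poisson rules at levels $\veps_n\to0$, with $\Delta(\n_n)\to0$. The associated processes converge in the sense of finite-dimensional distributions, for every initial size, if and only if $\psi_{\n_n}$ converges pointwise on $(0,\infty)$ either to a branching mechanism $\psi$ or to $\infty$. The limit is $\X^\psi$ in the first case and $\X$ in the second.
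\end{theo}

\begin{rem}
The most natural scheme turns dust at once into cells of size $\veps$, at rate $\veps^{-\omega}$, and so conserves mass on average. Its mechanism and its delay vanish. Under \eqref{R} it converges to the self-similar process $\X^0$, which still conserves mass, whereas $\X$ loses all of it. When \eqref{R} fails, the same scheme converges to $\X$, because the first moment bound \eqref{eq:mass} below gives \eqref{eq:tight}.
\end{rem}

\begin{rem}
Suppose that a cell of size $x$ grows at speed $cx^{1+\alpha}$, with $0<c<1$, and divides at rate $x^\alpha$ at a uniform fraction of its size. Then $\kappa(q)=cq-1+2/(q+1)$. For $c>3-2\sqrt2\approx0.172$ the process explodes by \cite{BS}. For $c<3-2\sqrt2$, it has another non-explosive extension exactly when
\[
c>\frac{13-3\sqrt{17}}{4}\approx0.158\qquad\text{and}\qquad|\alpha|>\frac{\sqrt{c^2-6c+1}}{c}.
\]
The growth-fragmentation that arises from random triangulations \cite{BCK} has $\omega_-=2$, $\omega_+=3$ and $\alpha=-1/2$, so it has no other non-explosive extension. With the same cumulant and $\alpha<-1$, it has infinitely many.
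\end{rem}

We do not treat the tangent case $\omega_-=\omega_+$, nor cells with positive jumps. Theorems \ref{th:main} and \ref{th:unique} concern arbitrary rules, but the classification in Theorem \ref{th:class}(iii) does not cover rules that create mass or have a non-vanishing delay.

\section{Climbing, descending, and lifting}

In this section $c$ and $C$ denote positive constants that depend only on $\Psi$ and $\alpha$.

\subsection{Climbing to a level}

Let $0<\veps<b$ and work under $\pr_\veps$. Let $H_0$ be the multiset of the times of the points at which lines of descent first reach size $b$. Let $D$ be the image under $\zeta$ of the restriction of $\mu$ to the rays that never reach $b$, and let $|D|$ be its total mass. Put $S=b^\omega|H_0|+|D|$.

\begin{lemma}\label{lem:climb}
We have
\begin{equation}\label{eq:first}
\E_\veps|H_0|=(\veps/b)^{\omega_+},\qquad \E_\veps|D|=\veps^\omega\big(1-(\veps/b)^\theta\big).
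\end{equation}
If \eqref{R} holds, then also
\begin{equation}\label{eq:second}
\E_\veps\Big[b^\omega\sum_{t\in H_0}t+\int t\,D(\dd t)\Big]\leq C\veps^{\omega_+}b^{a-\theta},\qquad \E_\veps[S^2]\leq C\veps^{\omega_+}b^{\omega-\theta}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we take $b=1$. Let $\tau$ be the first time at which $\eta$ reaches $0$. As $\Phi(\theta)=0$ and $\eta$ has no positive jumps, $\widehat\pr_\veps[\tau<\infty]=\veps^\theta$. Let $\mathcal G$ be the $\sigma$-field generated by the system stopped at the points where size $1$ is first reached. Given $\mathcal G$, the rays through each of these points have expected mass $1$. Hence $\E_\veps|H_0|=\veps^\omega\widehat\pr_\veps[\tau<\infty]$ and $\E_\veps|D|=\veps^\omega\widehat\pr_\veps[\tau=\infty]$, which is \eqref{eq:first}. In particular $\E_y[S]=y^\omega$ for all $y<1$.

For $q>\theta$ we have $\Phi(q)>0$. Stopping the martingale $\e^{q\eta(s)}-\Phi(q)\int_0^s\e^{q\eta(r)}\dd r$ at $\tau\wedge s$ and letting $s\to\infty$ gives
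\[
G(q):=\widehat\E_\veps\Big[\int_0^\tau\e^{q\eta(r)}\dd r\Big]=\frac{\veps^\theta-\veps^q}{\Phi(q)}\leq\frac{\veps^\theta}{\Phi(q)}.
\]
Under \eqref{R} this applies to $q=a$ and to $q=\omega$. The first expectation in \eqref{eq:second} equals $\veps^\omega G(a)$. For the second, note that $S=\E_\veps[W\mid\mathcal G]$, so that $\E_\veps[S^2]=\E_\veps[SW]=\veps^\omega\widehat\E_\veps[S]$. Under $\widehat\pr_\veps$, the variable $S$ is the sum of $\mathbf 1_{\{\tau<\infty\}}$ and of the analogous variables for the systems that branch off the tagged ray before $\tau$. These systems start from sizes smaller than $1$. By (F3) and the compensation formula, $\widehat\E_\veps[S]=\veps^\theta+c_\Pi G(\omega)$, and the claim follows.
\end{proof}

\subsection{Descending to a level}

For $y\leq x$, let $\mathcal L_y$ be the set of cells born with size smaller than $y$, none of whose ancestors was born with size smaller than $y$. By (F1), each ray contains exactly one cell of $\mathcal L_y$. The branching property therefore shows that $\sum_{u\in\mathcal L_y}x_u^\omega$ is a conditional expectation of $W$. In particular
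\begin{equation}\label{eq:line}
\E_x\Big[\sum_{u\in\mathcal L_y}x_u^\omega\Big]=x^\omega .
\end{equation}

\begin{lemma}\label{lem:desc}
For all $0<y\leq x$ there is a stopping line, made of points of size $y$, which with $\pr_x$-probability at least $c$ has at least $c(x/y)^\omega$ points by time $Cx^a$.
\end{lemma}

\begin{proof}
By scaling we take $x=1$. Along the tagged ray, the logarithms of the birth sizes form a random walk whose step has Laplace transform $1-\kappa(\omega+\cdot)/\Psi(\omega+\cdot)$. This step has a finite negative mean, so the overshoots of the walk below all levels form a tight family. The birth times along the ray are at most $\zeta(\ell)$. We can thus find $K$, independent of $y$, such that
\[
Z=\sum_{u\in\mathcal L_y}x_u^\omega\,\mathbf 1_{\{x_u\geq y/K,\ \beta_u\leq K\}}
\]
has mean at least $1/2$. Since $\|Z\|_p\leq\|W\|_p$, H\"older's inequality bounds $\pr_1[Z\geq1/4]$ from below. On this event the sum has at least $y^{-\omega}/4$ non-zero terms.

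A cell of size $1$ reaches size $K$ before some fixed age with positive probability. By scaling and the absence of positive jumps, each cell counted in $Z$ reaches size $y$ before that age, independently of the others and with probability bounded from below. The points at which the cells of $\mathcal L_y$ first reach size $y$ thus form a suitable line.
\end{proof}

We shall use the lemma in the following form. Take any rule, and any event $A$ for recycled systems. Then the $\Q_x$-probability that some point of this line, reached by time $Cx^a$, generates a system in $A$ is at least
\begin{equation}\label{eq:amplify}
c\Big(1-\exp\big(-c(x/y)^\omega\,\Q_y[A]\big)\Big).
\end{equation}

\subsection{Lifting a Poisson rule}

Let $\n$ be a dissipative Poisson rule at level $\veps$, and let $b>\veps$. In the recycled system started from size $\veps$, let $H$ be the multiset of the times at which lines of descent first reach size $b$. It consists of $H_0$ and of shifted independent copies of $H$, one for each return attached to a ray of the first block that never reaches $b$. Put $r=(\veps/b)^\theta$. By \eqref{eq:first}, the mean number of these returns is $m(\n)\E_\veps|D|\leq1-r$. Summing over the number of returns on a line of descent, we get
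\begin{equation}\label{eq:H}
\E|H|\leq r^{-1}(\veps/b)^{\omega_+}=(\veps/b)^\omega .
\end{equation}
Replace each element $t$ of a cluster by an independent copy of $H$ shifted by $t$, and discard the cluster if the result is empty. This turns $\n$ into a measure $\T_b\n$ on $\mathcal C$, which we regard as a Poisson rule at level $b$ and call the \emph{lift} of $\n$. It is dissipative by \eqref{eq:H}.

\begin{lemma}\label{lem:lift}
The recycled system of $\T_b\n$ can be realized as a subsystem of that of $\n$, which only omits sizes smaller than $b$. Moreover $\T_{b'}\T_b\n=\T_{b'}\n$ for $b'>b$.
\end{lemma}

\begin{proof}
Keep the first block. Follow each line of descent issued from one of its returns until it first reaches size $b$, and erase what has been followed. The points reached form a stopping line. Their times are obtained from the clusters of the first block by the replacement that defines $\T_b\n$. By the branching property, they generate independent recycled systems for $\n$ started from size $b$, and we repeat the operation in each of these. This proves the first claim. The erasure does not change the points at which size $b'$ is first reached, which gives the second.
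\end{proof}

We now show that under \eqref{R}, the mechanism and the delay hardly change when a rule is lifted to a small level, and that they control the lift. Note that
\begin{equation}\label{eq:deriv}
\psi_\n'(\lambda)=\veps^{-\theta}\Big(1-\veps^\omega\int|\bt|\,(1-\veps^\omega\lambda)^{|\bt|-1}\,\n(\dd\bt)\Big)\geq0,
\end{equation}
so that $\psi_\n$ is non-negative and non-decreasing. We write $\|\cdot\|$ for the supremum norm and $\Lip$ for the Lipschitz constant.

\begin{prop}\label{prop:lift}
Assume \eqref{R}. Let $\n$ and $\n'$ be dissipative Poisson rules at level $\veps<b$, and let $f:[0,\infty)\to[0,1]$ be Lipschitz.

\noindent{\rm(i)} $\Delta(\T_b\n)\leq\Delta(\n)+Cb^{a-\theta}$.

\noindent{\rm(ii)} For $0\leq\lambda\leq b^{-\omega}$,
\[
\psi_\n\big(\lambda-b^\theta\psi_{\T_b\n}(\lambda)\big)\leq\psi_{\T_b\n}(\lambda)\leq\psi_\n(\lambda)+C\lambda^2b^{\omega-\theta}.
\]

\noindent{\rm(iii)} We have
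\[
\|L_{\T_b\n}f-L_{\T_b\n'}f\|\leq b^\theta\sup_{\lambda\leq b^{-\omega}}|\psi_\n(\lambda)-\psi_{\n'}(\lambda)|+b^{\theta-\omega}\,\Lip(f)\big(\Delta(\n)+\Delta(\n')\big).
\]

\noindent{\rm(iv)} If $\n$ converges weakly to $\n'$, with $\veps$ and $b$ fixed, then $L_{\T_b\n}f$ converges uniformly to $L_{\T_b\n'}f$.
\end{prop}

\begin{proof}
(i) Write $\Sigma$ and $\Sigma^+$ for the integrals of $\sum_{t\in\bt}t$ against $\n$ and $\T_b\n$. The definition of the lift and the decomposition of $H$ give
\[
\Sigma^+=\Sigma\,\E|H|+m(\n)\,\E\sum_{t\in H}t,\qquad
\E\sum_{t\in H}t=\E_\veps\Big[\sum_{t\in H_0}t+m(\T_b\n)\int t\,D(\dd t)\Big]+\Sigma^+\,\E_\veps|D| .
\]
By Lemma \ref{lem:climb} and \eqref{eq:H},
\[
\Sigma^+\leq A+(1-r)\Sigma^+,\qquad\text{where }A=(\veps/b)^\omega\,\Sigma+C\veps^\theta b^{a-\theta-\omega}.
\]
Let $\Sigma^+_k$ be defined like $\Sigma^+$, but keeping in $H$ only the lines that pass through at most $k$ returns. The same computation gives $\Sigma^+_0\leq A$ and $\Sigma^+_{k+1}\leq A+(1-r)\Sigma^+_k$. Hence $\Sigma^+\leq A/r$, which is (i).

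For the other parts, set $\varphi(s)=1-\E\prod_{t\in H}(1-f(s+t))$ and $g=L_{\T_b\n}f$. Then $g=L_\n\varphi$, and the exponential formula for Poisson measures gives
\begin{equation}\label{eq:star}
\varphi(s)=1-\E_\veps\Big[\prod_{t\in H_0}\big(1-f(s+t)\big)\exp\Big(-\int g(s+t)\,D(\dd t)\Big)\Big].
\end{equation}
By \eqref{eq:H} we also have
\begin{equation}\label{eq:phi}
\|\varphi\|\leq(\veps/b)^\omega\|f\|,\qquad\Lip(\varphi)\leq(\veps/b)^\omega\,\Lip(f).
\end{equation}

(ii) Take for $f$ the constant $b^\omega\lambda$. Then $g$ and $\varphi=\veps^\omega\tilde\lambda$ are constants, with $g\leq\tilde\lambda\leq\lambda$ and
\[
g=\lambda-b^\theta\psi_{\T_b\n}(\lambda)=\tilde\lambda-\veps^\theta\psi_\n(\tilde\lambda).
\]
Put $V=\lambda b^\omega|H_0|+g|D|\leq\lambda S$. The quantity $1-(1-b^\omega\lambda)^{|H_0|}\e^{-g|D|}$ lies between $V-V^2/2$ and $V$. So \eqref{eq:star} and Lemma \ref{lem:climb} yield
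\[
\tilde\lambda=r\lambda+(1-r)g-\Theta,\qquad0\leq\Theta\leq C\lambda^2\veps^\theta b^{\omega-\theta}.
\]
Subtracting $g$, we find $\veps^\theta\psi_\n(\tilde\lambda)=r(\lambda-g)-\Theta=\veps^\theta\psi_{\T_b\n}(\lambda)-\Theta$. Since $\psi_\n(g)\leq\psi_\n(\tilde\lambda)\leq\psi_\n(\lambda)$, this proves (ii).

(iii) Define $\varphi'$ and $g'$ in the same way from $\n'$. By \eqref{eq:star}, $\|\varphi-\varphi'\|\leq\veps^\omega(1-r)\|g-g'\|$. Furthermore
\[
\|g-g'\|\leq m(\n)\|\varphi-\varphi'\|+\|L_\n\varphi'-L_{\n'}\varphi'\| .
\]
Therefore
\begin{equation}\label{eq:contract}
\|g-g'\|\leq(b/\veps)^\theta\,\|L_\n\varphi'-L_{\n'}\varphi'\| .
\end{equation}
Replacing $\varphi'(s+t)$ by $\varphi'(s)$ in the definition of $L_\n\varphi'(s)$ causes an error of at most $\Lip(\varphi')\veps^{\theta-\omega}\Delta(\n)$, and likewise for $\n'$. For the constant $u=\varphi'(s)$, we have $|L_\n(u)-L_{\n'}(u)|=\veps^\theta|\psi_\n-\psi_{\n'}|(\veps^{-\omega}u)$. We conclude with \eqref{eq:phi}.

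(iv) The functions $\bt\mapsto\prod_{t\in\bt}(1-\varphi'(s+t))$, $s\geq0$, are uniformly bounded and equicontinuous on $\mathcal C$. The right-hand side of \eqref{eq:contract} thus tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{th:unique}}

Fix $b$ and $t_0$. We drop $n$ from the notation and take it large; in particular $\veps_n<b$. No constant below depends on $n$. Call \emph{marks} the points at which a line of descent reaches size $b$ for the first time after passing through a return. They form a stopping line. Let $M(t)$ be the number of marks by time $t$. We argue by contradiction, and assume that along a subsequence
\[
\Q_x[M(t_0)\geq1]\geq\rho>0 .
\]

We begin with a consequence of \eqref{eq:tight}.

\begin{lemma}\label{lem:tight}
For all $t,\rho'>0$ there is $K$ such that, for $n$ large and for every stopping line made of points of size $b$, the $\Q_x$-probability that this line has more than $K$ points by time $t$ is at most $\rho'$.
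\end{lemma}

\begin{proof}
Choose $h$ so that a cell of size $b$ stays in $[b/2,2b]$ up to age $h$ with probability at least $1/2$. Cover $[0,t]$ by $J$ intervals $[(j-1)h,jh]$. If the line has more than $K$ points by time $t$, then one of these intervals contains more than $K/J$ of them. Each of those independently gives an element of $\X^\Q(jh)$ in $[b/2,2b]$ with probability at least $1/2$. For $K$ large, there are then at least $K/(4J)$ such elements with conditional probability at least $1/2$. It remains to apply \eqref{eq:tight} at the times $h,\ldots,Jh$.
\end{proof}

\paragraph{Step 1: small cells often have large descendants.}
Let $y_0=\min(1,x,b/2)$ and $z\leq y_0$. Every return of the first block is attached to a ray that passes through $\mathcal L_z$. So by \eqref{eq:line},
\[
\rho\leq\E_x\Big[\sum_{u\in\mathcal L_z}\Q_{x_u}[M(t_0)\geq1]\Big]\leq x^\omega\sup_{y<z}\,y^{-\omega}\,\Q_y[M(t_0)\geq1].
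\]
Pick $y<z$ with $\Q_y[M(t_0)\geq1]\geq\rho(y/x)^\omega/2$. Applying \eqref{eq:amplify} from size $z$ to size $y$, we get $\Q_z[M(t_1)\geq1]\geq2c_1z^\omega$, where $t_1=t_0+C$ and $c_1>0$ does not depend on $z$.

For a system started below $b$, let $N(t)$ be the number of points by time $t$ at which lines of descent first reach size $b$, whether or not they have passed through a return. We have just shown that $\Q_z[N(t_1)\geq1]\geq2c_1z^\omega$ for all $z\leq y_0$.

Put $t_2=t_0+1+t_1$. Starting from size $x$, take the line of points of size $z$ given by Lemma \ref{lem:desc}, and follow their descendants until they reach size $b$. This gives a stopping line to which Lemma \ref{lem:tight} applies. By \eqref{eq:amplify} with $A=\{N(t_2)>K\}$, the quantity $z^{-\omega}\Q_z[N(t_2)>K]$ is as small as we wish when $K$ is large, uniformly in $z\leq y_0$ and in large $n$. We can therefore fix $K$ such that
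\begin{equation}\label{eq:K}
\Q_x[M(t_2)>K]\leq\rho/2,\qquad\Q_z[N(t_2)>K]\leq c_1z^\omega\quad(z\leq y_0).
\end{equation}
It follows that
\begin{equation}\label{eq:few}
\Q_z[1\leq N(s)\leq K]\geq c_1z^\omega\qquad\text{for all }z\leq y_0\text{ and }s\in[t_1,t_2].
\end{equation}

\paragraph{Step 2: many cells climb through each small size.}
From now on, only the marks reached by time $t_2$ are counted. For $\veps_n<\delta<b$, a \emph{$\delta$-ascent} is a point with the following properties:
\begin{itemize}
\item it lies in a block other than the first, its time is at most $t_0$, and no mark precedes it;
\item its line of descent reaches size $\delta$ there for the first time since the start of that block;
\item at most $K$ marks do not descend from it.
\end{itemize}
These conditions do not involve the descendants of the point. So the branching property applies at a $\delta$-ascent, and the marks that descend from it are the points counted by $N$ in the system that it generates. Let $F(\delta)$ be the expected number of $\delta$-ascents under $\Q_x$.

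The event $\{M(t_0)\geq1,\ M(t_2)\leq K\}$ has probability at least $\rho/2$. On this event, take a mark reached by time $t_0$. Its block starts below $\delta$ and sizes do not jump upwards, so the mark descends from a $\delta$-ascent in the same block. By \eqref{eq:first}, a cell system started from $\delta$ reaches size $b$ with probability at most $(\delta/b)^{\omega_+}$. Hence
\begin{equation}\label{eq:flux}
F(\delta)\geq\frac\rho2\,(b/\delta)^{\omega_+}.
\end{equation}

\paragraph{Step 3: the reduced tree is too large.}
Since $\Lambda\neq0$, there are $h,p,c_2\in(0,1)$ such that a cell of size $1$ does each of the following with probability at least $p$:
\begin{itemize}
\item[(A)] it stays in $[1/2,2]$ up to age $h$;
\item[(B)] before age $h$ and before leaving $[1/2,2]$, it divides into two parts of size at least $c_2$.
\end{itemize}
Let $\delta_0>0$ satisfy $2\delta_0\leq y_0$ and $c_1\delta_0^\omega\leq p/2$, and consider a $\delta$-ascent with $\delta\leq\delta_0$.

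With probability at least $p$, its cell performs (A) at scale $\delta$. By \eqref{eq:K}, the daughters born during this phase lead to at most $K$ marks, except on an event of probability at most $p/2$. The phase ends by time $t_0+1$, so the time left until $t_2$ lies in $[t_1,t_2]$ and we may apply \eqref{eq:few} at its end. Thus, with probability at least $\frac p2c_1(\delta/2)^\omega$, the ascent has at most $2K$ marks among its descendants and is followed by a segment of duration $h\delta^a$, with sizes in $[\delta/2,2\delta]$, that leads to a mark.

The same argument applies to (B), with \eqref{eq:few} used for both parts. With probability at least $\frac p2c_1^2(c_2\delta)^{2\omega}$, the ascent has at most $3K$ marks among its descendants and its cell divides, from a size in $[\delta/2,2\delta]$, into two parts which both lead to marks. In either case $M(t_2)\leq4K$, by the definition of an ascent.

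Now let $\delta$ run over the powers of $1/5$ in $(\veps_n,\delta_0]$. The intervals $[\delta/2,2\delta]$ are disjoint, and for a given $\delta$ distinct ascents lie on distinct cells. So the segments found above are disjoint and the divisions are distinct. They all belong to the tree formed by the ancestral lines of the marks. This tree has total length at most $t_2M(t_2)$ and at most $M(t_2)$ branch points. Taking expectations, we obtain for some $c_3>0$
\[
c_3\sum_\delta F(\delta)\big(\delta^{\omega+a}+\delta^{2\omega}\big)\leq(t_2+1)\,\Q_x\big[M(t_2)\mathbf 1_{\{M(t_2)\leq4K\}}\big]\leq4K(t_2+1).
\]
By \eqref{eq:flux}, the sum $\sum_\delta(\delta^{\omega+a-\omega_+}+\delta^{2\omega-\omega_+})$ is then bounded uniformly in $n$. Since \eqref{R} fails, one of the two exponents is non-positive, and the number of terms tends to infinity as $\veps_n\to0$. This contradiction proves the theorem. \qed

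\section{Proofs of Theorems \ref{th:class} and \ref{th:main}}

We assume \eqref{R} until the last paragraph, and start by identifying the possible limits of the mechanisms.

\begin{lemma}\label{lem:mech}
Any sequence of dissipative Poisson rules at levels $\veps_n\to0$ has a subsequence along which $\psi_{\n_n}$ converges, either locally uniformly to a branching mechanism, or to $\infty$ at every $\lambda>0$. Every branching mechanism is such a limit, for rules with zero delay.
\end{lemma}

\begin{proof}
By \eqref{eq:deriv}, $\psi_\n'\geq0$ and $(-1)^k\psi_\n^{(k)}\geq0$ for $k\geq2$. Hence $\psi_\n(\lambda)/\lambda$ is non-negative, non-decreasing and concave, and so
\[
\min(\lambda,\lambda^2)\,\psi_\n(1)\leq\psi_\n(\lambda)\leq\max(\lambda,\lambda^2)\,\psi_\n(1).
\]
If $\psi_{\n_n}(1)$ is unbounded, a subsequence tends to $\infty$ at every $\lambda>0$. Otherwise, by convexity, a subsequence converges locally uniformly. The limit vanishes at $0$, is non-decreasing, and its finite differences of order $k\geq2$ have the sign of $(-1)^k$. By Bernstein's theorem its derivative is a Bernstein function.

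Conversely, let $\psi$ be a branching mechanism with $\psi'$ bounded, and let $\veps^\theta\psi'(\infty)\leq1$. The function $u\mapsto\veps^{-\omega}(1-\veps^\theta\psi'(\veps^{-\omega}u))$ is completely monotone. On $(0,1]$ it can thus be written $\sum_{k\geq1}kp_k(1-u)^{k-1}$ with $p_k\geq0$. Let $\n$ give mass $p_k$ to the cluster made of $k$ copies of $0$. This rule at level $\veps$ is dissipative, has zero delay, and has mechanism $\psi$ on $[0,\veps^{-\omega}]$. Finally, every Bernstein function is an increasing limit of bounded ones.
\end{proof}

\paragraph{Step 1: the limiting rules.}
Let $\psi$ be a branching mechanism. Let $\n_n$ be dissipative rules at levels $\veps_n\to0$ with $\Delta(\n_n)\to0$ and $\psi_{\n_n}\to\psi$. The convergence is locally uniform, because the functions are monotone and $\psi$ is continuous. Proposition \ref{prop:lift}(i) and (ii) show that for every $\lambda_0$,
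\begin{equation}\label{eq:small}
\limsup_{n\to\infty}\Delta(\T_\delta\n_n)\leq C\delta^{a-\theta},\qquad
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{\lambda\leq\lambda_0}|\psi_{\T_\delta\n_n}(\lambda)-\psi(\lambda)|=0 .
\end{equation}

Fix $b>0$. The measures $\T_b\n_n$ have bounded masses, and their integrals of $|\bt|$ and of $\sum_{t\in\bt}t$ are bounded for $n$ large. They are therefore weakly relatively compact. Let $\n_n'$ be another sequence with the same properties, for instance a subsequence of $\n_n$. Write $\T_b\n_n=\T_b\T_\delta\n_n$, and similarly for $\n'_n$. Apply Proposition \ref{prop:lift}(iii) at level $\delta$, then let $n\to\infty$ and $\delta\to0$. By \eqref{eq:small},
\[
\|L_{\T_b\n_n}f-L_{\T_b\n_n'}f\|\longrightarrow0\qquad\text{for every Lipschitz }f .
\]
The numbers $L_\n f(0)$ for Lipschitz $f$ give the mass and the Laplace functional of $\n$, so they determine $\n$. Hence $\T_b\n_n$ converges weakly to a rule $\n_b^\psi$ at level $b$, which depends only on $\psi$ and $b$.

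By Fatou's lemma $\n_b^\psi$ is dissipative. Passing to the limit in \eqref{eq:small} and in Proposition \ref{prop:lift}(ii), we get
\begin{equation}\label{eq:limit}
\Delta(\n_b^\psi)\leq Cb^{a-\theta},\qquad\psi_{\n_b^\psi}(\lambda)\leq\psi(\lambda)+C\lambda^2b^{\omega-\theta},\qquad\lim_{b\to0}\psi_{\n_b^\psi}=\psi .
\end{equation}
Proposition \ref{prop:lift}(iv) shows that these rules are consistent: $\T_b\n_\delta^\psi=\n_b^\psi$ for $\delta<b$.

Suppose instead that $\psi_{\n_n}\to\infty$ on $(0,\infty)$. Let $g_n$ be the total mass of $\T_b\n_n$. Proposition \ref{prop:lift}(ii) with $\lambda=b^{-\omega}$ gives $\psi_{\n_n}(g_n)\leq b^{-\omega-\theta}$. Hence $g_n\to0$, and $\T_b\n_n$ converges to the zero measure, whose recycled process is $\X$.

\paragraph{Step 2: the process and the convergence.}
For a dissipative rule at level $b$, the blocks generated by one return form a Galton--Watson tree. Its mean offspring is at most $1$, and a block has no return with positive probability. So the recycled system has a.s. finitely many blocks. By (F1), only finitely many of its cells ever exceed any given size.

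By consistency, Lemma \ref{lem:lift} and Kolmogorov's theorem, we can realize the recycled systems of $\n^\psi_{2^{-k}}$, $k\geq0$, on one probability space, so that each is a subsystem of the next and agrees with it above size $2^{-k}$. We let $\X^\psi(t)$ be the increasing union of the corresponding multisets. For every $b$, its restriction to $(b,\infty)$ has the law given by the rule $\n_b^\psi$. Thus $\X^\psi$ is a non-explosive extension of $\X$.

We now prove the direct half of (iii). Above size $b$, the process with rule $\n_n$ is the process with rule $\T_b\n_n$, and this rule converges weakly to $\n_b^\psi$ or to $0$. By Skorokhod's representation we can couple the Poisson measures block after block. The limiting system has finitely many blocks. So with probability tending to one, the two systems consist of the same blocks, and the starting times of these blocks converge in probability. A block is independent of its starting time. It has finitely many cells that exceed $b$, and a.s. none of them is born, jumps or dies at a given positive time. The blocks after the first start from size $b$. Hence, at each fixed time, the integral of a continuous function with compact support in $(b,\infty)$ converges in probability. As $b$ is arbitrary, the finite-dimensional distributions converge.

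\paragraph{Step 3: mass and the Markov property.}
Take a dissipative rule $\n$ at level $b$, and start from size $x$. Say that a return $(\ell,s,b)$ is \emph{pending} at time $t$ if it belongs to a block that has already started and $\zeta(\ell)\leq t<s$. Let $p_b(t)$ be $b^\omega$ times the expected number of pending returns.

Consider a clock that alternates between independent active and waiting periods. The first active period has the law of $x^aI$, and the later ones have the law of $b^aI$. A waiting period lies in a Borel set $B\subset[0,\infty)$ with probability $b^\omega\int|\bt\cap B|\,\n(\dd\bt)$, and is infinite with the remaining probability. By (F3), the dust of a block started from size $y$ has mean $y^\omega\pr[y^aI\in\dd s]$ at age $s$. By the branching property, its cells at age $s$ have mean total mass $y^\omega\pr[y^aI>s]$. Summing over the generations of blocks, we get
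\begin{equation}\label{eq:mass}
\Q_x\Big[\sum_{y\in\X^\Q(t)}y^\omega\Big]=x^\omega\,\pr[\text{the clock is active at time }t]\leq x^\omega,
\end{equation}
and $p_b(t)$ is $x^\omega$ times the probability that $t$ falls in a finite waiting period. This does not use \eqref{R}.

We claim that for the rules $\n_b^\psi$ and each fixed $t>0$,
\begin{equation}\label{eq:pending}
\lim_{b\to0}p_b(t)=0 .
\end{equation}
Let $w_b(s)$ be the probability that $s$ falls in a finite waiting period, for a clock that begins with a waiting period. The expected length of a waiting period, restricted to the event that it is finite, is $b^\theta\Delta(\n_b^\psi)\leq Cb^a$. The expected number of waiting periods that begin by time $t$ is at most $1/\pr[b^aI>t]$. For $b<1$, the tagged ray started from size $b$ reaches size $1$ with probability $b^\theta$, so $\pr[b^aI>t]\geq b^\theta\pr[I>t]$. The variable $I$ is unbounded, because $\eta$ reaches every level with positive probability. Therefore
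\[
\int_0^tw_b(s)\,\dd s\leq\frac{Cb^{a-\theta}}{\pr[I>t]}\longrightarrow0 .
\]
Now $p_b(t)=x^\omega\E[w_b(t-x^aI)\mathbf 1_{\{x^aI\leq t\}}]$, where $0\leq w_b\leq1$ and $I$ has a density. This proves \eqref{eq:pending}.

The inequality in (i) follows from \eqref{eq:mass} by monotone convergence. If $\psi'(0)=0$, then the second bound in \eqref{eq:limit} and \eqref{eq:deriv} give $m(\n_b^\psi)=b^{-\omega}$. Waiting periods are then finite, the expectation in \eqref{eq:mass} equals $x^\omega-p_b(t)$, and equality follows from \eqref{eq:pending}.

For the Markov property, fix $t$ and $b_0$, and consider the system with rule $\n_b^\psi$ for $b=2^{-k}<b_0$. Condition on its history up to time $t$, including the clusters attached to rays that have ended by then. The cells alive at time $t$ generate independent recycled systems, and above size $b_0$ each of these has the law of $\X^\psi$. All other cells alive after time $t$ descend from pending returns. By \eqref{eq:mass}, the probability that one of them exceeds $b_0$ at a given later time is at most $b_0^{-\omega}p_b(t)$. As $k\to\infty$ this bound tends to $0$, and the multiset of the cells alive at time $t$ increases to $\X^\psi(t)$. This gives the branching Markov property for functionals of finitely many past and future times which only involve sizes above $b_0$. As $b_0$ is arbitrary, (i) is proved.

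\paragraph{Step 4: identification and scaling.}
Let $\n$ be a dissipative rule at level $b$, and start from size $b$. Let $J$ be the total time spent above size $b$ by all cells, and let $J_0$ be the contribution of the first block. The variable $J$ is a.s. finite, and is positive with positive probability. For $q>0$, the number $u_q=1-\Q_b[\e^{-qJ}]$ satisfies
\[
1-u_q=\E_b\big[\exp\big(-qJ_0-W L_\n(u_q)\big)\big].
\]
The law of the process above size $b$ determines $u_q$, and hence $L_\n(u_q)$ by this identity. As $q$ varies, $u_q$ covers an interval, and $u\mapsto L_\n(u)$ is analytic on $(0,1)$. So this law determines $\psi_\n$.

By \eqref{eq:limit}, the laws of $\X^\psi$ thus determine $\psi$. The zero rule has mechanism $b^{-\theta}\lambda$, which diverges as $b\to0$, so $\X^\psi$ differs from $\X$. Together with Lemma \ref{lem:mech} and Step 2, this also gives the converse half of (iii): if the processes converge, then all subsequential limits of the mechanisms are the same.

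Multiplying sizes by $c$ and times by $c^a$ turns a Poisson rule at level $\veps$ into one at level $c\veps$, whose clusters are dilated by $c^a$ and whose intensity is divided by $c^\omega$. The delay is multiplied by $c^{a-\theta}$, and the new mechanism is $\lambda\mapsto c^{-\omega_+}\psi_\n(c^\omega\lambda)$. By (iii), the rescaled version of $\X^\psi$ is the extension with mechanism $c^{-\omega_+}\psi(c^\omega\,\cdot)$. This equals $\psi$ for all $c>0$ if and only if $\psi(\lambda)=\psi(1)\lambda^{\omega_+/\omega}$. These functions are branching mechanisms, since $1<\omega_+/\omega<2$ under \eqref{R}. The proof of Theorem \ref{th:class} is complete. \qed

\begin{proof}[Proof of Theorem \ref{th:main}]
If \eqref{R} holds, then Theorem \ref{th:class} provides non-explosive extensions other than $\X$. Suppose that \eqref{R} fails, and let $\Y$ be a non-explosive extension. For each $n$, take a rule $\Q^n$ of range $1/n$ that reproduces $\Y$ above size $1/n$. Since $\Y$ is non-explosive, \eqref{eq:tight} holds for every $x$. By Theorem \ref{th:unique}, the restrictions of $\Y$ and $\X$ to $(b,\infty)$ have the same finite-dimensional distributions for every $b>0$. Hence so do $\Y$ and $\X$.
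\end{proof}

\end{document}
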